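\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calI}{\mathcal I}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\res}{\mathrm e}
\newcommand{\frm}{\mathfrak m}
\newcommand{\rmn}{\mathrm n}
\newcommand{\rmt}{\mathrm t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

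\title[Quasistatic contact with large friction]{Existence of parameterized BV-solutions\\ for quasistatic contact problems\\ with arbitrarily large friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rate-independent systems whose friction bound depends on the state and may vanish. Without any smallness condition, we bound the length of the viscous approximations uniformly in the viscosity. This yields quasistatic evolutions of bounded variation for every friction coefficient and for loads of bounded variation. The result covers the Signorini--Coulomb problem with any finite number of degrees of freedom, and elastic bodies in two and three dimensions with nonlocal Coulomb friction or with a differentiable normal compliance law.
\end{abstract}

\keywords{Coulomb friction; quasistatic contact; state-dependent dissipation; parameterized BV-solution; vanishing viscosity.}
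\subjclass[2020]{Primary: 74M10, 49J40; Secondary: 74M15, 74H20, 34G25.}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the doubly nonlinear inclusion
\begin{equation}\label{eq.main}
0\in\gamma^*\partial\calR\big(G(u(t),\ell(t));\gamma\dot u(t)\big)+\partial\calI(u(t))-\ell(t),\quad u(0)=u_0,
\qquad \calR(g;v)=\int_\Gamma g\abs v\dd x .
\end{equation}
It describes the slow motion of an elastic body in frictional contact with an obstacle. Here $u$ is the displacement, $\gamma u$ is its tangential trace on the contact surface $\Gamma$, and $\ell$ is the load. The uniformly convex energy $\calI$ includes the contact condition. In Coulomb's law the friction bound $G$ is the friction coefficient times the contact pressure. It therefore depends on the unknown, and it vanishes wherever the body leaves the obstacle.

The existence theory for \eqref{eq.main} requires a small friction coefficient. For large coefficients there may be no continuous solution, even with two degrees of freedom \cite{Kla90,MMG94}. For systems of that size, solutions with jumps were obtained as limits of damped motions in \cite{MMG94,MSGM95}. To our knowledge it has remained open whether evolutions of bounded variation exist for general elastic structures and arbitrary friction, even if there are only finitely many contact points. We prove that they do (Theorems \ref{thm.limit}, \ref{thm.time} and \ref{thm.contact}) for
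\begin{itemize}
\item the Signorini--Coulomb problem with any finite number of degrees of freedom,
\item elastic bodies with the Signorini condition and Duvaut's nonlocal Coulomb law,
\item elastic bodies with normal compliance, including friction bounds of power type with exponent in $(1,2]$.
\end{itemize}

Let us describe the argument. We add a viscous drag $\varepsilon\gamma\dot u$ to the friction force and let $\varepsilon\to0$ in an arclength parameterization, as in \cite{EM06,MRS09,MRS16}. This requires a bound for the length of the viscous solutions $u_\varepsilon$. Our starting point is the estimate of Knees and Zanini \cite{KZ} for semilinear rate-independent systems, which builds on \cite{MZ14}. They take differences of the inclusion in time and divide by the viscous norm of the velocity. The length is then controlled by the initial viscous force, the variation of the load and the dissipation. Their key observation is that the constants do not depend on the time interval and are invariant under rescaling, so that the estimate can be restarted on any subinterval at no cost.

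In \cite{KZ} the dissipation potential is equivalent to a norm, and the energy balance closes the argument. For \eqref{eq.main} the same computation bounds the length by the total slip, whereas the energy balance only controls the slip \emph{weighted by $G$}. It says nothing about oscillations at points of grazing contact. We close this gap by restarting the estimates on a hierarchy of subintervals. The points of $\Gamma$ are sorted by the current size of $G$ into finitely many layers, each too small in measure to cause an instability by itself. A localized energy inequality then bounds the slip in each layer by the slip in the layers with larger friction. If $G$ is Lipschitz continuous with values in $L^\infty(\Gamma)$ and $\ell$ has Lipschitz constant $\Lambda$, the outcome is (Theorem \ref{thm.length})
\[
\int_0^T\norm{\dot u_\varepsilon}\dd t\le C\big(\norm{G(u_0,\ell(0))}_{L^\infty}+\Lambda(T+\varepsilon)\big),
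\]
with $C$ independent of $\varepsilon$, $T$, $u_0$ and $\ell$. The induction over the layers is similar in spirit to arguments for products of projections \cite{Mes96,GT19}. Discontinuous loads are handled by filling their jumps with segments, as in \cite{Rec11}.

Quasistatic friction has a long history, for which we refer to \cite{AK01}. Existence was proved for normal compliance in \cite{And91}, for nonlocal friction in \cite{CPR96}, for finitely many degrees of freedom in \cite{And99}, and for the pointwise Coulomb law in \cite{And00,RC01}. All these results restrict the size of the friction. Ballard and Iurlano \cite{BI25} recently formulated the problem for loads and solutions with jumps. For planar problems they found an optimal bound on the friction coefficient under which absolutely continuous loads admit absolutely continuous solutions, and they showed that spontaneous jumps may occur beyond it. On the abstract side, state-dependent dissipation is treated in \cite{MR07} under a smallness condition. The vanishing viscosity results in \cite{MRS09,BFM12} need no smallness, but they use a coercive dissipation potential, which excludes loss of contact.

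Two classical models are not covered here: the continuum problem with the Signorini condition and the pointwise Coulomb law, and the continuum problem with piecewise linear normal compliance. Our results apply to each of their finite element discretizations, but the constants depend on the mesh.

Section \ref{s.basic} contains the assumptions and the estimates for an incremental scheme. Viscous solutions are constructed in Section \ref{s.visc}, and their length is estimated in Section \ref{s.length}. In Section \ref{s.limit} we let $\varepsilon\to0$. Section \ref{s.prop} translates the result to physical time and to discontinuous loads, and Section \ref{s.contact} applies it to the three contact models. Two standard tools are recalled in the appendix.

\section{Assumptions and estimates for an incremental scheme}\label{s.basic}

Let $\calU$ be a separable Hilbert space and let $A\in\Lin(\calU,\calU^*)$ be symmetric and elliptic. We use the norm $\norm u=\langle Au,u\rangle^{1/2}$ and its dual norm $\norm\cdot_*$. Let $\Gamma$ be a finite measure space such that $\calV=L^2(\Gamma;\R^m)$ is separable. Atoms are allowed. We write $\abs E$ for the measure of $E\subset\Gamma$ and $(\cdot,\cdot)$ for the scalar product of $\calV$. We assume that, with some $c_\gamma>0$,
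\begin{gather}
\gamma\in\Lin(\calU,\calV)\text{ is compact},\qquad\norm{\gamma v}_\calV\le c_\gamma\norm v,\label{ass.gamma}\\
\calI(u)=\tfrac12\norm u^2+\Phi(u),\qquad\Phi:\calU\to[0,\infty]\text{ proper, convex and lower semicontinuous}.\label{ass.I}
\end{gather}
Then
\begin{equation}\label{eq.convex}
\calI(v)\ge\calI(u)+\langle\xi,v-u\rangle+\tfrac12\norm{v-u}^2\qquad\text{for }\xi\in\partial\calI(u),\ v\in\calU,
\end{equation}
and $(\partial\calI)^{-1}:\calU^*\to\calU$ is single-valued and $1$-Lipschitz. For $0\le g\in L^2(\Gamma)$ and $v\in\calV$ let $\calR(g;v)=\int_\Gamma g\abs v\dd x$. The subdifferential with respect to $v$ is
\[
\partial\calR(g;v)=\{f\in\calV\,;\ \abs f\le g\text{ and }f\cdot v=g\abs v\text{ a.e.\ on }\Gamma\}.
\]
The friction bound $G:\calU\times\calU^*\to L^2(\Gamma)$ is nonnegative and satisfies one of the following conditions.
\begin{itemize}
\item[(G1)] $G$ takes values in $L^\infty(\Gamma)$, and there is $L>0$ such that
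\[
\norm{G(u_1,\ell_1)-G(u_2,\ell_2)}_{L^\infty}\le L\big(\norm{u_1-u_2}+\norm{\ell_1-\ell_2}_*\big)\quad\text{for all }u_i\in\calU,\ \ell_i\in\calU^*.
\]
\item[(G2)] $G(u,\ell)=p(\gamma_0u-\psi)$, where $\gamma_0\in\Lin(\calU,L^4(\Gamma))$, $\psi\in L^4(\Gamma)$, and $0\le p\in C^1(\R)$ has a uniformly continuous derivative.
\end{itemize}
No restriction is placed on the size of $L$ or $p$. In both cases $G$ is Lipschitz continuous on bounded sets as a map into $L^2(\Gamma)$. For (G2) this follows from $\abs{p'(r)}\le C(1+\abs r)$ and H\"older's inequality.

We measure the distance of a state from equilibrium by
\begin{equation}\label{def.res}
\res(u,\ell)=\inf\big\{\norm{q-f}_\calV\,;\ q,f\in\calV,\ \ell-\gamma^*q\in\partial\calI(u),\ \abs f\le G(u,\ell)\big\},
\end{equation}
with $\inf\emptyset=\infty$. Until Theorem \ref{thm.time} the data satisfy
\begin{equation}\label{ass.data}
\ell:[0,T]\to\calU^*\text{ is Lipschitz continuous with constant }\Lambda>0,\qquad\res(u_0,\ell(0))=0 .
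\end{equation}
We put $g_0=G(u_0,\ell(0))$ and $\calE(t,u)=\calI(u)-\langle\ell(t),u\rangle$.

\begin{lemma}\label{lem.res}
The function $\res$ is lower semicontinuous on $\calU\times\calU^*$, and the infimum in \eqref{def.res} is attained if it is finite. For $M>0$ the set of all $u$ with $\norm u\le M$ and $\res(u,\ell(t))\le M$ for some $t\in[0,T]$ is relatively compact in $\calU$.
\end{lemma}

\begin{proof}
Let $(u_k,\ell_k)\to(u,\ell)$, and let $(q_k,f_k)$ be admissible for $(u_k,\ell_k)$ with $\norm{q_k-f_k}_\calV$ bounded. Then $f_k$ and $q_k$ are bounded in $\calV$. Every weak accumulation point is admissible for $(u,\ell)$, because $G(u_k,\ell_k)\to G(u,\ell)$ in $L^2(\Gamma)$ and the graph of $\partial\calI$ is strongly-weakly closed. This gives the first two claims. The set in the last claim is contained in $(\partial\calI)^{-1}(\ell([0,T])-\gamma^*B)$ for a closed ball $B\subset\calV$, and $\gamma^*$ is compact.
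\end{proof}

Fix $\varepsilon>0$ and let $\tau=T/N$, $t_k=k\tau$ and $\ell_k=\ell(t_k)$. Given $u_{k-1}$, put $g_{k-1}=G(u_{k-1},\ell_{k-1})$ and let $u_k$ be the unique minimizer of
\begin{equation}\label{eq.scheme}
v\mapsto\calE(t_k,v)+\calR\big(g_{k-1};\gamma(v-u_{k-1})\big)+\tfrac{\varepsilon}{2\tau}\norm{\gamma(v-u_{k-1})}_\calV^2 .
\end{equation}
With $v_k=(u_k-u_{k-1})/\tau$ and $w_k=\gamma v_k$, the optimality condition reads
\begin{equation}\label{eq.EL}
\ell_k-\gamma^*(f_k+\varepsilon w_k)\in\partial\calI(u_k),\qquad f_k\in\partial\calR(g_{k-1};w_k).
\end{equation}
By \eqref{ass.data} it also holds for $k=0$, with $v_0=0$, $g_{-1}=g_0$ and a suitable $f_0$.

\begin{proposition}\label{prop.discrete}
There are a constant $M_0$, depending only on $\calI(u_0)$, $\norm{\ell(0)}_*$ and $\Lambda T$, and a constant $C_\varepsilon$ independent of $N$, such that
\begin{align}
\max_k\norm{u_k}+\sum_{k=1}^N\tau\big(\calR(g_{k-1};w_k)+\tfrac\varepsilon2\norm{w_k}_\calV^2\big)&\le M_0,\label{est.d1}\\
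\max_k\norm{w_k}_\calV^2+\sum_{k=1}^N\tau\norm{v_k}^2&\le C_\varepsilon .\label{est.d2}
\end{align}
\end{proposition}

\begin{proof}
Comparing $u_k$ with $u_{k-1}$ in \eqref{eq.scheme} and summing, we find
\[
\calE(t_k,u_k)+\sum_{i=1}^k\tau\big(\calR(g_{i-1};w_i)+\tfrac\varepsilon2\norm{w_i}_\calV^2\big)\le\calE(0,u_0)+\Lambda T\max_i\norm{u_i}.
\]
Since $\calE(t,u)\ge\frac12\norm u^2-(\norm{\ell(0)}_*+\Lambda T)\norm u$, this gives \eqref{est.d1}.

Let $L_2$ be a Lipschitz constant of $G$, as a map into $L^2(\Gamma)$, on $\{\norm u\le M_0\}\times\ell([0,T])$. We subtract \eqref{eq.EL} for $k-1$ from \eqref{eq.EL} for $k$ and test with $v_k$. Using \eqref{eq.convex} and $(f_{k-1}-f_k,w_k)\le\int_\Gamma(g_{k-2}-g_{k-1})\abs{w_k}\dd x$, we obtain
\[
\tfrac\varepsilon2\big(\norm{w_k}_\calV^2-\norm{w_{k-1}}_\calV^2\big)+\tau\norm{v_k}^2\le\tau\Lambda\norm{v_k}+\tau L_2\big(\norm{v_{k-1}}+\Lambda\big)\norm{w_k}_\calV .
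\]
Young's inequality and summation yield
\[
\tfrac\varepsilon2\norm{w_k}_\calV^2+\tfrac12\sum_{i=1}^k\tau\norm{v_i}^2\le2\Lambda^2T+2L_2^2\sum_{i=1}^k\tau\norm{w_i}_\calV^2 .
\]
The last sum is at most $2M_0/\varepsilon$ by \eqref{est.d1}.
\end{proof}

We keep the notation $L_2$. Under (G1) we take $L_2=L\abs\Gamma^{1/2}$.

\section{Existence of viscous solutions and local estimates}\label{s.visc}

For a function $u:[0,T]\to\calU$ we abbreviate $z(t)=\gamma u(t)$ and $g(t)=G(u(t),\ell(t))$.

\begin{definition}
Let $\varepsilon>0$. A function $u\in H^1(0,T;\calU)$ with $u(0)=u_0$ is a \emph{viscous solution} if there is $f\in L^2(0,T;\calV)$ such that, for almost all $t$,
\begin{equation}\label{eq.visc}
\ell(t)-\gamma^*\big(f(t)+\varepsilon\dot z(t)\big)\in\partial\calI(u(t)),\qquad f(t)\in\partial\calR(g(t);\dot z(t)).
\end{equation}
\end{definition}

\begin{proposition}\label{prop.exvisc}
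For every $\varepsilon>0$ there exists a viscous solution. Every viscous solution satisfies
\begin{equation}\label{eq.energy}
\calI(u(t))+\int_s^t\calR(g;\dot z)+\varepsilon\norm{\dot z}_\calV^2\dd r=\calI(u(s))+\int_s^t\langle\ell,\dot u\rangle\dd r\qquad\text{for all }s\le t,
\end{equation}
and
\begin{equation}\label{est.energy}
\max_t\norm{u(t)}+\int_0^T\calR(g;\dot z)+\tfrac\varepsilon2\norm{\dot z}_\calV^2\dd t\le M_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_\tau$ be the piecewise affine interpolant of $(u_k)_k$ and $z_\tau=\gamma u_\tau$. Let $\bar u_\tau,\ell_\tau,f_\tau,g_\tau$ take the values $u_k,\ell_k,f_k,g_{k-1}$ on $(t_{k-1},t_k]$. By Proposition \ref{prop.discrete}, the functions $u_\tau$ are bounded in $H^1(0,T;\calU)$, and $f_k$ and $w_k$ are bounded in $\calV$. By \eqref{eq.EL} and Lemma \ref{lem.res}, all $u_k$ lie in one compact subset of $\calU$. Hence, along a subsequence,
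\[
u_\tau,\bar u_\tau\to u\text{ uniformly in }\calU,\qquad\dot u_\tau\rightharpoonup\dot u\text{ in }L^2(0,T;\calU),\qquad f_\tau\rightharpoonup f\text{ in }L^2(0,T;\calV).
\]
It follows that $g_\tau\to g$ uniformly in $L^2(\Gamma)$ and that $\abs f\le g$. The first inclusion in \eqref{eq.visc} holds because maximal monotone operators are strongly-weakly closed.

From \eqref{eq.EL} and convexity we get
\[
\int_0^T\calR(g_\tau;\dot z_\tau)+\varepsilon\norm{\dot z_\tau}_\calV^2\dd t\le\calI(u_0)-\calI(u_\tau(T))+\int_0^T\langle\ell_\tau,\dot u_\tau\rangle\dd t .
\]
By lower semicontinuity this inequality passes to the limit. By Lemma \ref{lem.chain} its right hand side then equals $\int_0^T(f+\varepsilon\dot z,\dot z)\dd t$. Thus $\int_0^T\calR(g;\dot z)\dd t\le\int_0^T(f,\dot z)\dd t$. Together with $\abs f\le g$ this is the second inclusion in \eqref{eq.visc}.

For any viscous solution, \eqref{eq.energy} follows from Lemma \ref{lem.chain}. After an integration by parts in the load term, \eqref{est.energy} follows in the same way as \eqref{est.d1}.
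\end{proof}

In the rest of this section and in the next one, $u$ is an arbitrary viscous solution. We set
\[
y(t)=\norm{\dot z(t)}_\calV,\qquad Y(t)=\big(\Lambda^2+y(t)^2\big)^{1/2}.
\]
Note that $g\in H^1(0,T;L^2(\Gamma))$ with $\norm{\dot g}_{L^2}\le L_2(\norm{\dot u}+\Lambda)$.

\begin{lemma}\label{lem.local}
The function $y^2$ has a right continuous representative of bounded variation with $y(0)=0$. The singular part of its derivative is nonpositive, and almost everywhere
\begin{equation}\label{est.diff}
\tfrac\varepsilon2\tfrac{\mathrm d}{\mathrm dt}y^2+\norm{\dot u}^2\le\Lambda\norm{\dot u}+\int_\Gamma\abs{\dot g}\abs{\dot z}\dd x .
\end{equation}
With this representative, for all $0\le s<t\le T$,
\begin{multline}\label{est.local}
\tfrac12\norm{u(t)-u(s)}^2+\int_s^t\calR(g;\dot z)+\varepsilon y^2\dd r\\
\le\int_s^t\langle\ell(r)-\ell(s),\dot u(r)\rangle\dd r+\calR\big(g(s);z(t)-z(s)\big)+\varepsilon y(s)\norm{z(t)-z(s)}_\calV .
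\end{multline}
\end{lemma}

\begin{proof}
Extend $u$, $\ell$ and $f$ to $t<0$ by $u_0$, $\ell(0)$ and $f_0$. Then \eqref{eq.visc} holds almost everywhere on $(-\infty,T)$. Let $s$ be a time at which it holds. We apply \eqref{eq.convex} at $u(s)$ with the subgradient from \eqref{eq.visc} and insert the result into \eqref{eq.energy}. Since $\abs{f(s)}\le g(s)$, this gives \eqref{est.local} for almost all $s$ and all $t>s$.

Take $t=s+h$ and use $z(t)-z(s)=\int_s^t\dot z\dd r$ and $2y(s)y(r)\le y(s)^2+y(r)^2$. We arrive at
\begin{multline*}
\tfrac12\norm{u(s+h)-u(s)}^2+\tfrac\varepsilon2\int_s^{s+h}y(r)^2-y(s)^2\dd r\\
\le\int_s^{s+h}\Big(\langle\ell(r)-\ell(s),\dot u(r)\rangle+\int_\Gamma(g(s)-g(r))\abs{\dot z(r)}\dd x\Big)\dd r .
\end{multline*}
We multiply by $2/h^2$, regard all terms as functions of $s$, and let $h\searrow0$. The second term tends to $\frac\varepsilon2(y^2)'$ in the sense of distributions. Since $u$, $\ell$ and $g$ are of class $H^1$, the first term tends to $\norm{\dot u}^2$ and the right hand side to $\langle\dot\ell,\dot u\rangle-\int_\Gamma\dot g\abs{\dot z}\dd x$, both in $L^1_{\rm loc}$.

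Hence \eqref{est.diff} holds in the sense of distributions on $(-\infty,T)$. The nonnegative function $y^2$ is therefore the sum of an absolutely continuous function and a bounded nonincreasing one. We choose the right continuous representative and put $y(T)=y(T-)$. Then $y(0)\le y(0-)=0$. Finally, \eqref{est.local} extends to all $s$ by approximation from the right.
\end{proof}

The next lemma is the estimate of \cite[Section 2]{KZ} in our setting. We divide by $Y$ instead of $y$ because the load takes values in $\calU^*$ only; compare \cite{KRZ13}.

\begin{lemma}\label{lem.KZ}
Let $0\le\beta\in L^1(0,T)$ satisfy
\begin{equation}\label{ass.beta}
\int_\Gamma\abs{\dot g}\abs{\dot z}\dd x\le\tfrac14\norm{\dot u}^2+Y\beta\quad\text{almost everywhere.}
\end{equation}
Then, with $c=(2\max\{1,c_\gamma\})^{-1}$ and for all $s<t$,
\begin{equation}\label{est.KZ}
\varepsilon Y(t)+c\int_s^t\norm{\dot u}\dd r\le\varepsilon Y(s)+\int_s^t2\Lambda+\beta\dd r .
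\end{equation}
The choice $\beta=(L_2+L_2^2)Y$ is always admissible. Moreover, with $C_0=2(2+L_2+L_2^2)$,
\begin{equation}\label{est.growth}
\varepsilon Y(t)^2\le\varepsilon Y(s)^2+C_0\int_s^tY^2\dd r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{est.diff}, \eqref{ass.beta} and Young's inequality, almost everywhere
\begin{equation}\label{est.YY}
\varepsilon Y\dot Y+\tfrac12\big(\Lambda^2+\norm{\dot u}^2\big)\le2\Lambda^2+Y\beta .
\end{equation}
We have $\Lambda\le Y$ and $cY\norm{\dot u}\le\frac12(\Lambda^2+\norm{\dot u}^2)$. By the chain rule in $BV$, the singular part of the derivative of $Y$ is nonpositive. Dividing \eqref{est.YY} by $Y$ and integrating thus gives \eqref{est.KZ}. The stated $\beta$ is admissible because $\int_\Gamma\abs{\dot g}\abs{\dot z}\dd x\le L_2(\norm{\dot u}+\Lambda)y$. With this $\beta$, integration of \eqref{est.YY} gives \eqref{est.growth}.
\end{proof}

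\section{A uniform estimate for the length}\label{s.length}

We first assume (G1) and estimate $\int_0^TY\dd t$. In the next two lemmas all constants depend only on $L$, $c_\gamma$ and $\abs\Gamma$. Let
\[
\theta=(4Lc_\gamma)^{-2}.
\]
For a force level $h>0$ and an interval $J\subset[0,T]$ we define
\[
W_h(J)=\int_J\Lambda+\frac1h\Big(\calR\big(\min\{g,h\};\dot z\big)+\varepsilon y^2\Big)\dd t .
\]
This quantity controls the slip at those points where the friction bound is at least of order $h$. It is additive in $J$, and
\begin{equation}\label{est.W}
W_{h'}(J)\le\frac h{h'}W_h(J)\qquad\text{for }0<h'\le h .
\end{equation}
The following lemma passes from a level $h$ to a much smaller level $\delta$ without the factor $h/\delta$, provided that few points have a friction bound between the two.

\begin{lemma}\label{lem.gap}
Assume (G1). There are constants $K\ge2$ and $C_1$ with the following property. Let $0\le s<t\le T$, $\delta>0$ and $h\ge K\delta$ satisfy
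\begin{equation}\label{ass.gap}
\varepsilon Y(s)\le\delta,\qquad\abs{\{\delta<g(s)<h/2\}}\le\theta,\qquad W_h([s,t))\le\delta .
\end{equation}
Then
\[
\norm{g(t)-g(s)}_{L^\infty}+\varepsilon Y(t)+W_\delta([s,t))\le C_1\delta .
\]
\end{lemma}

\begin{proof}
Let $c_1=c_\gamma\abs\Gamma^{1/2}$, so that $\norm{\gamma v}_{L^1}\le c_1\norm v$. For $r\in[s,t]$ put
\[
a(r)=\max_{[s,r]}\norm{u(\cdot)-u(s)},\qquad b(r)=L(a(r)+\delta),\qquad\zeta(r)=z(r)-z(s).
\]
By \eqref{ass.gap} we have $\Lambda(t-s)\le\delta$. Hence $\abs{g-g(s)}\le b(r)$ on $[s,r]\times\Gamma$, and
\[
\int_s^r\langle\ell-\ell(s),\dot u\rangle\dd\sigma=\int_s^r\langle\dot\ell,u(r)-u\rangle\dd\sigma\le2\delta a(r).
\]
So \eqref{est.local} gives
\begin{equation}\label{est.gap1}
\tfrac12\norm{u(r)-u(s)}^2+\int_s^r\calR(g;\dot z)+\varepsilon y^2\dd\sigma\le(2+c_\gamma)\delta a(r)+\calR(g(s);\zeta(r)).
\end{equation}

\emph{Bound for the displacement.} We omit the argument $r$ of $a$, $b$ and $\zeta$. On $[s,r]$ we have $g\ge(g(s)-b)_+$, and therefore $\int_s^r\calR(g;\dot z)\dd\sigma\ge\calR((g(s)-b)_+;\zeta)$. Thus
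\begin{equation}\label{est.gap2}
\tfrac12\norm{u(r)-u(s)}^2\le(2+c_\gamma)\delta a+\int_\Gamma\min\{g(s),b\}\abs\zeta\dd x .
\end{equation}
Suppose that $b(r)\le h/4$. We split the last integral into three parts.
\begin{itemize}
\item The set $\{g(s)\le\delta\}$ contributes at most $c_1\delta a$.
\item The set $\{\delta<g(s)<h/2\}$ contributes at most $b\,\theta^{1/2}c_\gamma a=\frac14(a+\delta)a$.
\item On $E=\{g(s)\ge h/2\}$ we have $g\ge h/4$ during $[s,r]$. Hence $\int_E\abs\zeta\dd x\le4W_h([s,r))\le4\delta$, and $E$ contributes at most $4L(a+\delta)\delta$.
\end{itemize}
The same bounds hold at all earlier times, since $a$ and $b$ are nondecreasing. Taking the maximum in \eqref{est.gap2} we get
\[
\tfrac14a^2\le\big(\tfrac94+c_\gamma+c_1+4L\big)\delta a+4L\delta^2 .
\]
Hence $a(r)\le C_*\delta$ with $C_*$ depending only on $L$, $c_\gamma$ and $\abs\Gamma$. We now fix $K=\max\{2,8L(C_*+1)\}$. We have shown that $b(r)\le h/4$ implies $b(r)\le L(C_*+1)\delta\le h/8$. The function $b$ is continuous and $b(s)=L\delta\le h/8$. Therefore
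\begin{equation}\label{est.gap3}
a(t)\le C_*\delta,\qquad\norm{g(t)-g(s)}_{L^\infty}\le b(t)\le L(C_*+1)\delta .
\end{equation}

\emph{Bound for $W_\delta$.} On $[s,t]$ we have
\[
g=\min\{g,\delta\}+(g-\delta)_+\ge\min\{g,\delta\}+(g(s)-b(t)-\delta)_+ .
\]
Inserting this into \eqref{est.gap1} with $r=t$ and using \eqref{est.gap3}, we find
\begin{equation}\label{est.gap4}
\int_s^t\calR(\min\{g,\delta\};\dot z)+\varepsilon y^2\dd\sigma\le(2+c_\gamma)\delta a(t)+c_1(b(t)+\delta)a(t)\le C\delta^2 .
\end{equation}
Hence $W_\delta([s,t))\le(1+C)\delta$.

\emph{Bound for the viscous force.} We have $\varepsilon\Lambda\le\varepsilon Y(s)\le\delta$. By \eqref{est.growth} and \eqref{est.gap4},
\[
\varepsilon^2Y(t)^2\le\delta^2+C_0\Big(\varepsilon\Lambda\cdot\Lambda(t-s)+\int_s^t\varepsilon y^2\dd\sigma\Big)\le\big(1+C_0(1+C)\big)\delta^2 .\qedhere
\]
\end{proof}

We now introduce the layers. Let $n$ be the smallest integer with $n\theta>\abs\Gamma$. Put $\kappa_0=\infty$, $\kappa_n=0$ and
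\[
\kappa_j(t)=\sup\big\{k\ge0\,;\ \abs{\{g(t)\ge k\}}\ge j\theta\big\}\qquad\text{for }0<j<n .
\]
For $1\le j\le n$ the definition gives
\begin{equation}\label{est.kappa}
\kappa_j(t)\le\norm{g(t)}_{L^\infty},\qquad\abs{\kappa_j(t)-\kappa_j(s)}\le\norm{g(t)-g(s)}_{L^\infty}.
\end{equation}
Moreover, for $0\le j<n$,
\begin{equation}\label{est.layer}
\kappa_{j+1}(t)<k<k'<\kappa_j(t)\quad\Longrightarrow\quad\abs{\{k\le g(t)<k'\}}\le\theta .
\end{equation}
Indeed, $\abs{\{g(t)\ge k\}}<(j+1)\theta$ and $\abs{\{g(t)\ge k'\}}\ge j\theta$, also in the cases $j=0$ and $j+1=n$. Finally let
\[
\delta_j(t)=\kappa_j(t)+\varepsilon Y(t).
\]
For $j\ge1$ these functions are right continuous and bounded from below by $\varepsilon\Lambda$.

\begin{lemma}\label{lem.subdiv}
Assume (G1). There is a constant $C_2$ with the following property. Let $0\le j<n$ and $h>0$, and let $J=[s,t)\subset[0,T]$ be an interval on which $\delta_j\ge h$. Then there are a partition of $J$ into finitely many intervals $J_k=[s_k,s_{k+1})$ and numbers $h_k>0$ such that $\delta_{j+1}\ge h_k$ on $J_k$ and
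\begin{equation}\label{est.subdiv}
\sum_k\big(h_k+W_{h_k}(J_k)\big)\le C_2\big(\min\{h,\delta_{j+1}(s)\}+W_h(J)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\min\{\delta_{j+1},h/K\}$ and $s_0=s$. Given $s_k<t$, put $\omega_k=\omega(s_k)$. Let $s_{k+1}$ be the first time $r\in(s_k,t)$ at which
\begin{equation}\label{eq.stop}
\omega(r)\le\omega_k/2\qquad\text{or}\qquad W_h([s_k,r))\ge\omega_k .
\end{equation}
If such times exist, there is a first one by right continuity. Otherwise we put $s_{k+1}=t$ and stop. By construction, $W_h(J_k)\le\omega_k$, and $\delta_{j+1}\ge h_k:=\omega_k/2$ on $J_k$.

We claim that, with $C=\max\{K,1+C_1\}$,
\begin{equation}\label{est.episode}
W_{\omega_k}(J_k)\le C\omega_k\qquad\text{and}\qquad\omega(s_{k+1})\le C\omega_k .
\end{equation}
If $\omega_k=h/K$, this follows from \eqref{est.W} and $\omega\le h/K$. Otherwise $\omega_k=\delta_{j+1}(s_k)<h/K$. Then $0<\varepsilon Y(s_k)\le\omega_k<h/2$, and $\delta_j(s_k)\ge h$ implies
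\[
\kappa_{j+1}(s_k)<\omega_k<h/2<\kappa_j(s_k).
\]
By \eqref{est.layer}, Lemma \ref{lem.gap} applies on $J_k$ with $\delta=\omega_k$. Together with \eqref{est.kappa} it gives \eqref{est.episode}.

If $s_{k+1}<t$, one of the alternatives in \eqref{eq.stop} holds at $s_{k+1}$. In view of \eqref{est.episode}, both of them imply
\[
\omega_{k+1}\le\tfrac12\omega_k+CW_h(J_k).
\]
Hence all partial sums of $(\omega_k)_k$ are bounded by $2\omega_0+2CW_h(J)$. Since $\omega_k\ge\min\{\varepsilon\Lambda,h/K\}>0$, the construction stops after finitely many steps. Finally, $W_{h_k}(J_k)\le2W_{\omega_k}(J_k)\le2C\omega_k$ and $\omega_0\le\min\{h,\delta_{j+1}(s)\}$. This proves \eqref{est.subdiv}.
\end{proof}

\begin{theorem}\label{thm.length}
Assume \eqref{ass.gamma}, \eqref{ass.I} and \eqref{ass.data}, and let $u$ be a viscous solution. Under (G1),
\begin{equation}\label{est.length}
\int_0^T\norm{\dot u}\dd t+\varepsilon\norm{\gamma\dot u}_{L^\infty(0,T;\calV)}\le C\big(\norm{g_0}_{L^\infty}+\Lambda(T+\varepsilon)\big),
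\end{equation}
where $C$ depends only on $L$, $c_\gamma$ and $\abs\Gamma$. Under (G2), the left hand side is bounded independently of $\varepsilon\in(0,1]$ and of the solution.
\end{theorem}

\begin{proof}
\emph{Case (G1).} Since $\delta_0=\infty$, Lemma \ref{lem.subdiv} applies to $J=[0,T)$ with $j=0$ and any $H>0$ in place of $h$. We apply it again with $j=1$ to each of the resulting intervals, and so on. After $n$ steps we have a finite partition of $[0,T)$ into intervals $I_i$, and numbers $\eta_i>0$, such that $\varepsilon Y=\delta_n\ge\eta_i$ on $I_i$ and
\[
\sum_iW_{\eta_i}(I_i)\le C_2^n\big(\delta_1(0)+W_H([0,T))\big).
\]
On $I_i$ we have $Y=(\Lambda^2+y^2)/Y\le\Lambda+\varepsilon y^2/\eta_i$. Hence $\int_{I_i}Y\dd t\le W_{\eta_i}(I_i)$. Furthermore $\delta_1(0)\le\norm{g_0}_{L^\infty}+\varepsilon\Lambda$, and $W_H([0,T))\to\Lambda T$ as $H\to\infty$. Therefore
\[
\int_0^TY\dd t\le C_2^n\big(\norm{g_0}_{L^\infty}+\Lambda(T+\varepsilon)\big).
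\]
Now \eqref{est.length} follows from \eqref{est.KZ} with $s=0$ and $\beta=(L_2+L_2^2)Y$.

\emph{Case (G2).} Here no subdivision is needed, because $g$ varies slowly where it is small. Let $\eta>0$, and choose $\varrho>0$ such that $p'$ oscillates by at most $\eta/2$ on intervals of length $\varrho$. If $\abs{p'(r)}>\eta$, then $p(r)\ge\eta\varrho/2$ because $p\ge0$. We have $\dot g=p'(\gamma_0u-\psi)\gamma_0\dot u$. With $E=\{g(t)\ge\eta\varrho/2\}$ it follows that
\[
\int_\Gamma\abs{\dot g}\abs{\dot z}\dd x\le C\eta\norm{\dot u}^2+L_2\norm{\dot u}\norm{\dot z}_{L^2(E)},
\]
where $C$ does not depend on $\eta$. Since $\gamma$ is compact, the functions $\abs{\gamma v}^2$ with $\norm v\le1$ are uniformly integrable. So there is $M_\eta$ such that the $L^2$-norm of $\dot z$ on $\{\abs{\dot z}>M_\eta\norm{\dot u}\}$ is at most $\eta\norm{\dot u}$. Thus
\[
\norm{\dot z}_{L^2(E)}\le\eta\norm{\dot u}+\big(M_\eta\norm{\dot u}\norm{\dot z}_{L^1(E)}\big)^{1/2}\le2\eta\norm{\dot u}+C_\eta\norm{\dot z}_{L^1(E)} .
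\]
We fix $\eta$ small and use $\norm{\dot z}_{L^1(E)}\le C\min\{Y,\calR(g;\dot z)\}$. Young's inequality then gives \eqref{ass.beta} with $\beta=C\calR(g;\dot z)$. The claim follows from \eqref{est.KZ} and \eqref{est.energy}.
\end{proof}

\section{The limit of vanishing viscosity}\label{s.limit}

For $\varepsilon\in(0,1]$ let $u_\varepsilon$ be a viscous solution and put
\[
s_\varepsilon(t)=t+\int_0^t\norm{\dot u_\varepsilon}\dd r,\qquad\hat t_\varepsilon=s_\varepsilon^{-1},\qquad\hat u_\varepsilon=u_\varepsilon\circ\hat t_\varepsilon .
\]
By Theorem \ref{thm.length}, $s_\varepsilon(T)\le\bar S$ for some $\bar S$ independent of $\varepsilon$. We extend $\hat t_\varepsilon$ and $\hat u_\varepsilon$ to $[0,\bar S]$ by their final values. For a curve $(\hat t,\hat u)$ we write
\[
\hat\ell=\ell\circ\hat t,\qquad\hat z=\gamma\hat u,\qquad\hat g=G(\hat u,\hat\ell),\qquad\hat\res=\res(\hat u,\hat\ell),
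\]
and likewise with the index $\varepsilon$.

\begin{theorem}\label{thm.limit}
Assume \eqref{ass.gamma}, \eqref{ass.I}, \eqref{ass.data}, and (G1) or (G2). Every sequence $\varepsilon\to0$ has a subsequence along which $(\hat t_\varepsilon,\hat u_\varepsilon)$ converges in $C([0,\bar S];\R\times\calU)$. Let $(\hat t,\hat u):[0,S]\to[0,T]\times\calU$ be the limit curve, parameterized by arclength. Then $\hat\res$ is bounded, $\hat t(0)=0$, $\hat t(S)=T$, $\hat u(0)=u_0$, and almost everywhere
\begin{equation}\label{eq.compl}
\hat t'\ge0,\qquad\hat t'+\norm{\hat u'}=1,\qquad\hat t'\,\hat\res=0 .
\end{equation}
For every $s\in[0,S]$,
\begin{equation}\label{eq.EDB}
\calI(\hat u(s))+\int_0^s\calR(\hat g;\hat z')+\hat\res\,\norm{\hat z'}_\calV\dd r=\calI(u_0)+\int_0^s\langle\hat\ell,\hat u'\rangle\dd r .
\end{equation}
Under (G1), moreover, $\int_0^S\norm{\hat u'}\dd s\le C(\norm{g_0}_{L^\infty}+\Lambda T)$ with $C$ from \eqref{est.length}.
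\end{theorem}

\begin{proof}
\emph{Compactness.} By \eqref{eq.visc},
\begin{equation}\label{est.res}
\res(u_\varepsilon(t),\ell(t))\le\varepsilon\norm{\gamma\dot u_\varepsilon(t)}_\calV\quad\text{for almost all }t .
\end{equation}
Theorem \ref{thm.length} and lower semicontinuity give $\hat\res_\varepsilon\le M$ everywhere, with $M$ independent of $\varepsilon$. By \eqref{est.energy} and Lemma \ref{lem.res}, the $1$-Lipschitz curves $(\hat t_\varepsilon,\hat u_\varepsilon)$ take values in one compact set. So a subsequence converges uniformly to a curve $(\hat t,\hat u)$, and the derivatives converge weakly$*$. Then $\hat\ell_\varepsilon\to\hat\ell$ in $\calU^*$ and $\hat g_\varepsilon\to\hat g$ in $L^2(\Gamma)$ uniformly, and $\hat\res\le\liminf\hat\res_\varepsilon\le M$ pointwise. The boundary values, the sign of $\hat t'$ and the bound for the length pass to the limit.

\emph{Complementarity and upper energy estimate.} By \eqref{est.res} and Theorem \ref{thm.length},
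\[
\int_0^{\bar S}\hat t_\varepsilon'\,\hat\res_\varepsilon\dd s\le\varepsilon c_\gamma\int_0^T\norm{\dot u_\varepsilon}\dd t\to0 .
\]
Hence $\hat t'\hat\res=0$ by Lemma \ref{lem.lsc}. Next, \eqref{eq.energy} and \eqref{est.res} give
\[
\calI(\hat u_\varepsilon(\bar S))+\int_0^{\bar S}\calR(\hat g_\varepsilon;\hat z_\varepsilon')+\hat\res_\varepsilon\norm{\hat z_\varepsilon'}_\calV\dd s\le\calI(u_0)+\int_0^{\bar S}\langle\hat\ell_\varepsilon,\hat u_\varepsilon'\rangle\dd s .
\]
By lower semicontinuity and Lemma \ref{lem.lsc}, the limit curve satisfies the same inequality.

All integrands are positively $1$-homogeneous in $(\hat t',\hat u')$. These properties therefore persist when the curve is parameterized by arclength for the norm $\abs t+\norm u$, see \cite[Lemma 1.1.4]{AGS}. This gives \eqref{eq.compl}, and \eqref{eq.EDB} for $s=S$ with ``$\le$''.

\emph{Energy identity.} For each $s$ let $(q,f)$ be a minimizer in \eqref{def.res} for $(\hat u(s),\hat\ell(s))$. The subgradients $\hat\ell(s)-\gamma^*q$ are bounded uniformly in $s$. By \eqref{eq.convex}, $\calI\circ\hat u$ is therefore Lipschitz continuous. Let $s\in(0,S)$ be a point where $\hat u$ and $\calI\circ\hat u$ are differentiable. Using \eqref{eq.convex} for left and right difference quotients, we obtain
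\begin{equation}\label{est.lower}
\langle\hat\ell,\hat u'\rangle-(\calI\circ\hat u)'=(f,\hat z')+(q-f,\hat z')\le\calR(\hat g;\hat z')+\hat\res\,\norm{\hat z'}_\calV\quad\text{at }s .
\end{equation}
By the previous step, the integrals over $(0,S)$ of the two outer expressions satisfy the opposite inequality. So equality holds in \eqref{est.lower} almost everywhere, and \eqref{eq.EDB} follows.
\end{proof}

\begin{definition}
A Lipschitz curve $(\hat t,\hat u):[0,S]\to[0,T]\times\calU$ is a \emph{parameterized BV-solution} of \eqref{eq.main} if $\hat t(0)=0$, $\hat t(S)=T$, $\hat u(0)=u_0$, the function $\hat\res$ is bounded, and \eqref{eq.compl} and \eqref{eq.EDB} hold.
\end{definition}

\section{Properties of the solutions and discontinuous loads}\label{s.prop}

We first recover the friction law from the energy identity.

\begin{lemma}\label{lem.flow}
Let $(\hat t,\hat u)$ be a parameterized BV-solution. The set $\{\hat\res>0\}$ is relatively open in $[0,S]$, and $\hat t$ is constant on each of its components. For almost all $s$, every minimizer $(q,f)$ in \eqref{def.res} for $(\hat u(s),\hat\ell(s))$ satisfies
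\begin{equation}\label{eq.flow}
f\in\partial\calR(\hat g(s);\hat z'(s)),\qquad\norm{\hat z'(s)}_\calV\,(q-f)=\hat\res(s)\,\hat z'(s).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem.res} and \eqref{eq.compl}. By \eqref{eq.EDB}, equality holds in \eqref{est.lower} for almost all $s$ and all minimizers. Hence $(f,\hat z')=\calR(\hat g;\hat z')$ and $(q-f,\hat z')=\norm{q-f}_\calV\norm{\hat z'}_\calV$, which is \eqref{eq.flow}.
\end{proof}

Thus the friction law holds exactly where $\hat\res=0$. Where $\hat\res>0$, time is frozen, and a viscous force proportional to the slip rate is added to the friction force.

We now return to physical time and admit loads with jumps.

\begin{theorem}\label{thm.time}
Assume \eqref{ass.gamma}, \eqref{ass.I}, and (G1) or (G2). Let $\ell\in BV([0,T];\calU^*)$ be left continuous and let $\res(u_0,\ell(0))=0$. Then there exist a left continuous $u\in BV([0,T];\calU)$, a function $q:[0,T]\to\calV$, a finite measure $\frm$ on $[0,T]$ without atoms, and $v\in L^\infty(\frm;\calU)$ with the following properties.
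\begin{itemize}
\item[(a)] For all $t$ we have $u(t)=u_0+\int_{[0,t)}v\dd\frm+\sum_{r<t}(u(r+)-u(r))$.
\item[(b)] For all $t$ we have $\ell(t)-\gamma^*q(t)\in\partial\calI(u(t))$ and $\abs{q(t)}\le G(u(t),\ell(t))$.
\item[(c)] For $\frm$-almost all $t$ we have $q(t)\cdot\gamma v(t)=G(u(t),\ell(t))\abs{\gamma v(t)}$ a.e.\ on $\Gamma$.
\item[(d)] For $t<T$ the states $u(t)$ and $u(t+)$ are joined by a Lipschitz curve along which the load runs monotonically through the segment from $\ell(t)$ to $\ell(t+)$. Along this curve \eqref{eq.flow} and the energy identity hold.
\end{itemize}
In particular, \eqref{eq.main} holds for almost all $t$. Under (G1),
\begin{equation}\label{est.BV}
\Var_\calU(u,[0,T])\le C\big(\norm{g_0}_{L^\infty}+\Var_{\calU^*}(\ell,[0,T])\big),
\end{equation}
where $C$ depends only on $L$, $c_\gamma$ and $\abs\Gamma$.
\end{theorem}

\begin{proof}
Let $V=\Var_{\calU^*}(\ell,[0,T])$. If $V=0$ we take $u\equiv u_0$. Otherwise the function
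\[
\rho(t)=Vt/T+\Var_{\calU^*}(\ell,[0,t])
\]
is strictly increasing and left continuous. There is a $1$-Lipschitz function $\tilde\ell:[0,2V]\to\calU^*$ with $\tilde\ell\circ\rho=\ell$ that is affine on each interval $[\rho(t),\rho(t+)]$. Let $(\hat t,\hat u)$ be the solution given by Theorem \ref{thm.limit} for the load $\tilde\ell$. We define
\[
\sigma(t)=\min\{s\,;\ \hat t(s)=\rho(t)\},\qquad u=\hat u\circ\sigma,\qquad v=\hat u'\circ\sigma,
\]
and let $\frm(B)$ be the Lebesgue measure of $\sigma(B)$. The function $\sigma$ is strictly increasing and left continuous, with $\sigma(0)=0$. So $\frm$ is a measure without atoms, and $\sigma^{-1}$ maps Lebesgue null sets to $\frm$-null sets. The variation of $u$ is at most the length of $\hat u$, which gives \eqref{est.BV}.

The interval $[0,\sigma(t))$ is the disjoint union of $\sigma([0,t))$ and the gaps $(\sigma(r),\sigma(r+)]$ with $r<t$. Integrating $\hat u'$ over it gives (a).

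For $t>0$, the function $\hat t$ is not constant on any left neighborhood of $\sigma(t)$. By Lemma \ref{lem.flow} this forces $\hat\res(\sigma(t))=0$. The same holds for $t=0$ by assumption. Hence \eqref{def.res} has a minimizer of the form $(q(t),q(t))$, which proves (b). Claim (c) is the first relation in \eqref{eq.flow} at $s=\sigma(t)$. For (d) we restrict $\hat u$ to $[\sigma(t),\sigma(t+)]$.

Finally, (a) shows that $\dot u=\vartheta v$ almost everywhere, where $\vartheta\ge0$ is the density of the absolutely continuous part of $\frm$. So \eqref{eq.main} follows from (b) where $\vartheta=0$, and from (b) and (c) where $\vartheta>0$.
\end{proof}

\begin{remark}
By (a) and (c), the friction law holds for the whole diffuse part of the derivative of $u$, including its Cantor part. At a jump it is imposed along the transition curve, and not on the vector $u(t+)-u(t)$. If $\ell$ is continuous at $t$, then $\calE(t,u(t))-\calE(t,u(t+))\ge0$ is exactly the energy dissipated along that curve.
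\end{remark}

\section{Application to frictional contact}\label{s.contact}

The indices $\rmn$ and $\rmt$ denote normal and tangential components, and $\psi\ge0$ is the initial gap.

\subsection{Finitely many degrees of freedom}\label{ss.discrete}
Let $\calU=\R^N$ with a symmetric positive definite stiffness matrix $A$. Let $\Gamma$ be a finite set of contact nodes with the counting measure. For $i\in\Gamma$, the displacements $u_{\rmn,i}\in\R$ and $u_{\rmt,i}\in\R^{d-1}$ are among the coordinates of $u$. The Signorini--Coulomb problem with coefficients $\mu_i\ge0$ requires that the reaction $r=Au-\ell$ vanish in all other coordinates and that
\begin{gather}
u_{\rmn,i}\le\psi_i,\qquad r_{\rmn,i}\le0,\qquad r_{\rmn,i}(u_{\rmn,i}-\psi_i)=0,\label{eq.signorini}\\
\abs{r_{\rmt,i}}\le\mu_i\abs{r_{\rmn,i}},\qquad-r_{\rmt,i}\cdot\dot u_{\rmt,i}=\mu_i\abs{r_{\rmn,i}}\abs{\dot u_{\rmt,i}} .\label{eq.coulomb}
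\end{gather}
Let $\Phi$ be the indicator function of $\{u_\rmn\le\psi\}$, let $\gamma u=u_\rmt$, and put $G(u,\ell)_i=\mu_i\abs{(Au-\ell)_{\rmn,i}}$. The inclusion $\ell-\gamma^*q\in\partial\calI(u)$ says that $r$ vanishes off the contact coordinates, that $r_\rmt=-q$, and that \eqref{eq.signorini} holds. So the problem is \eqref{eq.main}. Condition (G1) holds because $G$ is the modulus of a linear map on a finite-dimensional space.

\subsection{Nonlocal Coulomb friction}\label{ss.nonlocal}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $\Gamma_D$ and $\Gamma$ be nonempty, relatively open parts of $\partial\Omega$ with disjoint closures. We set
\[
\calU=\{v\in H^1(\Omega;\R^d)\,;\ v=0\text{ on }\Gamma_D\},\qquad\langle Au,v\rangle=\int_\Omega\mathbb C\,e(u):e(v)\dd x,\qquad\gamma v=v_\rmt|_\Gamma .
\]
Here $e(u)$ is the linearized strain, and the elasticity tensor $\mathbb C$ is measurable, bounded, symmetric and uniformly positive definite. By Korn's inequality $A$ is elliptic, and $\gamma$ is compact by the trace theorem. Let $\psi\in L^\infty(\Gamma)$, and let $\Phi$ be the indicator function of $\{u_\rmn\le\psi\text{ on }\Gamma\}$.

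In Duvaut's law \cite{Duv80} the friction bound at $x\in\Gamma$ is $\mu(x)\abs{\langle\sigma_\rmn,k(x,\cdot)\rangle}$. Here $\sigma_\rmn$ is the normal contact stress, $k$ is a Lipschitz continuous averaging kernel on $\R^d\times\R^d$, and $0\le\mu\in L^\infty(\Gamma)$. Assume that the outer normal on $\Gamma$ extends to a Lipschitz field $\nu$ on $\overline\Omega$. After multiplication by a cut-off function, $\nu$ vanishes on $\Gamma_D$. By Green's formula the friction bound is
\[
G(u,\ell)(x)=\mu(x)\,\abs{\langle Au-\ell,k(x,\cdot)\nu\rangle}.
\]
Since $\norm{Au}_*=\norm u$, condition (G1) holds for every $L\ge\norm\mu_{L^\infty}\sup_{x\in\Gamma}\norm{k(x,\cdot)\nu}$.

\subsection{Normal compliance}\label{ss.compliance}
Let $\calU$, $A$, $\gamma$ and $\psi$ be as in Section \ref{ss.nonlocal}; the field $\nu$ is not needed. In the model of Oden and Martins \cite{OM85}, the contact pressure is $c_\rmn(u_\rmn-\psi)_+^{m_\rmn}$ and the friction bound is $c_\rmt(u_\rmn-\psi)_+^{m_\rmt}$, with constants $c_\rmn,c_\rmt\ge0$. We assume $1\le m_\rmn\le3$ and $1<m_\rmt\le2$, and take
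\[
\Phi(u)=\frac{c_\rmn}{m_\rmn+1}\int_\Gamma(u_\rmn-\psi)_+^{m_\rmn+1}\dd x,\qquad p(r)=c_\rmt r_+^{m_\rmt},\qquad\gamma_0u=u_\rmn|_\Gamma .
\]
The trace maps $\calU$ into $L^4(\Gamma;\R^d)$, and $p'$ is uniformly continuous. So (G2) holds.

\medskip
The results of Sections \ref{s.limit} and \ref{s.prop} now give the following theorem.

\begin{theorem}\label{thm.contact}
Consider one of the models of Sections \ref{ss.discrete}--\ref{ss.compliance}, with friction coefficients $\mu_i$, $\mu$ or $c_\rmt$ of arbitrary size. Let $\ell\in BV([0,T];\calU^*)$ be left continuous, and let $u_0$ be an equilibrium for $\ell(0)$ that respects the friction bound. Then there is a quasistatic evolution $u\in BV([0,T];\calU)$ with the properties (a)--(d) of Theorem \ref{thm.time}. In the first two models it satisfies \eqref{est.BV}, and the Signorini condition holds at all times and along all jump transitions.
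\end{theorem}

\begin{remark}
Jumps cannot be avoided, as the following example in the spirit of \cite{Kla90,MMG94} shows. In Section \ref{ss.discrete} take one node with coordinates $(u_\rmt,u_\rmn)$ and
\[
A=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad\ell(t)=(t,\tfrac12),\qquad\mu=2,\qquad\psi=0,\qquad u_0=0 .
\]
Near $u=0$ the node is in contact, with $q=t-u_\rmt$ and $G=1-2u_\rmt$. A continuous solution of bounded variation stays at $u=0$ until $t=1$. Shortly afterwards $q$ and $G$ are positive, so \eqref{eq.coulomb} gives $u_\rmt\ge0$. But $q\le G$ requires $u_\rmt\le1-t<0$. Hence no continuous solution exists beyond $t=1$.
\end{remark}

\appendix
\section{Chain rule and lower semicontinuity}

The first lemma is \cite[Lemme 3.3]{Bre73}.

\begin{lemma}\label{lem.chain}
Let $u\in H^1(0,T;\calU)$ and $\xi\in L^2(0,T;\calU^*)$ satisfy $\xi(t)\in\partial\calI(u(t))$ almost everywhere. Then $\calI\circ u$ is absolutely continuous on $[0,T]$, with derivative $\langle\xi,\dot u\rangle$.
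\end{lemma}

The second one is a version of \cite[Lemma 3.1]{MRS09}; see also \cite[Appendix C]{KZ}.

\begin{lemma}\label{lem.lsc}
Let $H$ be a separable Hilbert space and let $v_k\rightharpoonup v$ in $L^2(0,S;H)$. Let $e_k,e\ge0$ be measurable with $\liminf_ke_k\ge e$ almost everywhere. Then
\[
\liminf_{k\to\infty}\int_0^Se_k\norm{v_k}_H\dd s\ge\int_0^Se\norm v_H\dd s .
\]
\end{lemma}

\begin{proof}
Let $\tilde e_j=\min\{j,\inf_{k\ge j}e_k\}$. The functional $w\mapsto\int_0^S\tilde e_j\norm w_H\dd s$ is convex and continuous on $L^2(0,S;H)$. So the left hand side is at least $\int_0^S\tilde e_j\norm v_H\dd s$ for every $j$. Monotone convergence concludes the proof.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, Basel, 2005.

\bibitem{And91} L.-E.~Andersson, A quasistatic frictional problem with normal compliance, \emph{Nonlinear Anal.} 16 (1991), 347--369.

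\bibitem{And99} L.-E.~Andersson, Quasistatic frictional contact problems with finitely many degrees of freedom, technical report, Link\"oping University, 1999.

\bibitem{And00} L.-E.~Andersson, Existence results for quasistatic contact problems with Coulomb friction, \emph{Appl. Math. Optim.} 42 (2000), 169--202.

\bibitem{AK01} L.-E.~Andersson, A.~Klarbring, A review of the theory of static and quasi-static frictional contact problems in elasticity, \emph{Phil. Trans. R. Soc. Lond. A} 359 (2001), 2519--2539.

\bibitem{BFM12} J.-F.~Babadjian, G.~A.~Francfort, M.~G.~Mora, Quasi-static evolution in nonassociative plasticity: the cap model, \emph{SIAM J. Math. Anal.} 44 (2012), 245--292.

\bibitem{BI25} P.~Ballard, F.~Iurlano, Transition from continuous to jumping solutions in 2D quasi-static elastic contact problems with Coulomb friction: the mathematics underlying the onset of brake squeal, preprint, 2025.

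\bibitem{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CPR96} M.~Cocu, E.~Pratt, M.~Raous, Formulation and approximation of quasistatic frictional contact, \emph{Internat. J. Engrg. Sci.} 34 (1996), 783--798.

\bibitem{Duv80} G.~Duvaut, \'Equilibre d'un solide \'elastique avec contact unilat\'eral et frottement de Coulomb, \emph{C. R. Acad. Sci. Paris S\'er. A} 290 (1980), 263--265.

\bibitem{EM06} M.~Efendiev, A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006), 151--167.

\bibitem{GT19} C.~S.~G\"unt\"urk, N.~T.~Thao, Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements, preprint, 2019.

\bibitem{Kla90} A.~Klarbring, Examples of non-uniqueness and non-existence of solutions to quasistatic contact problems with friction, \emph{Ingenieur-Archiv} 60 (1990), 529--541.

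\bibitem{KRZ13} D.~Knees, R.~Rossi, C.~Zanini, A vanishing viscosity approach to a rate-independent damage model, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 565--616.

\bibitem{KZ} D.~Knees, C.~Zanini, Existence of parameterized BV-solutions for rate-independent systems with discontinuous loads, \emph{Discrete Contin. Dyn. Syst. Ser. S} 14 (2021), 121--149.

\bibitem{MMG94} J.~A.~C.~Martins, M.~D.~P.~Monteiro Marques, F.~Gastaldi, On an example of non-existence of solution to a quasistatic frictional contact problem, \emph{European J. Mech. A Solids} 13 (1994), 113--133.

\bibitem{MSGM95} J.~A.~C.~Martins, F.~M.~F.~Sim\~oes, F.~Gastaldi, M.~D.~P.~Monteiro Marques, Dissipative graph solutions for a 2 degree-of-freedom quasistatic frictional contact problem, \emph{Internat. J. Engrg. Sci.} 33 (1995), 1959--1986.

\bibitem{Mes96} R.~Meshulam, On products of projections, \emph{Discrete Math.} 154 (1996), 307--310.

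\bibitem{MR07} A.~Mielke, R.~Rossi, Existence and uniqueness results for a class of rate-independent hysteresis problems, \emph{Math. Models Methods Appl. Sci.} 17 (2007), 81--123.

\bibitem{MRS09} A.~Mielke, R.~Rossi, G.~Savar\'e, Modeling solutions with jumps for rate-independent systems on metric spaces, \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 585--615.

\bibitem{MRS16} A.~Mielke, R.~Rossi, G.~Savar\'e, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, \emph{J. Eur. Math. Soc.} 18 (2016), 2107--2165.

\bibitem{MZ14} A.~Mielke, S.~Zelik, On the vanishing-viscosity limit in parabolic systems with rate-independent dissipation terms, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 13 (2014), 67--135.

\bibitem{OM85} J.~T.~Oden, J.~A.~C.~Martins, Models and computational methods for dynamic friction phenomena, \emph{Comput. Methods Appl. Mech. Engrg.} 52 (1985), 527--634.

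\bibitem{Rec11} V.~Recupero, BV solutions of rate independent variational inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 10 (2011), 269--315.

\bibitem{RC01} R.~Rocca, M.~Cocu, Existence and approximation of a solution to quasistatic Signorini problem with local friction, \emph{Internat. J. Engrg. Sci.} 39 (2001), 1233--1255.

\end{thebibliography}

\end{document}
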